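# Uniform normal modes and universal frequency beam splitters in planar resonator arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

Modulated arrays of coupled resonators can mix several frequency modes in one device. Muñoz-Arias *et al.* ruled out normal modes of uniform support for arrays of $N=8l+4>4$ identical rings, using the unweighted coupling graph, and conjectured that no array with $N>4$ has them. We prove this conjecture for every $N$ and arbitrary coupling strengths. More generally, we classify all planar arrays with this property, for resonators of any shape and frequency. There are four families, and the largest has eight resonators. We then show that uniform support is not needed for multimode linear optics. A chain of $N$ identical rings with one modulator implements an $N$-way symmetric beam splitter with asymptotically optimal loss. A slightly detuned chain with one modulator per ring implements every $N$-mode unitary, with a closed-form drive of polynomial strength.

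## I. Introduction

Encoding photonic qubits in frequency lets one waveguide carry many modes, but mixing those modes requires active components [1]. An efficient choice is a pair of coupled, electro-optically modulated rings [2], recently operated in a quantum processor [3] and on a heterogeneously integrated platform [4].

Muñoz-Arias *et al.* [5] derived effective transfer matrices for arrays of $N$ such rings. Their two- and four-ring devices have normal modes spread uniformly over the rings, which means that a Hadamard matrix diagonalizes the couplings. Using the classification of unweighted Hadamard diagonalizable graphs by Breen *et al.* [6], they excluded $N=8l+4>4$ and $4<N\le36$, and conjectured that all $N>4$ are excluded. They identified three possible ways around this obstruction: tailored coupling strengths, resonators of unequal shape, and counter-propagating modes. They also asked whether one array can generate an arbitrary $N$-mode unitary.

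Hadamard diagonalizable graphs are studied in Refs. [6–9], but to our knowledge the weighted planar ones have not been classified. Arbitrary frequency unitaries have been proposed in other architectures. Buddhiraju *et al.* [10] cascade modulated multimode rings and find the drives by numerical optimization. Lukens *et al.* [11] compose up to $N(N-1)/2$ acousto-optic beam splitters. Chen [12] uses cavity-assisted sum-frequency generation with a shaped optical pump.

In this work we prove the conjecture of Ref. [5] and determine how far its three escape routes go. Tailored couplings give nothing new for identical rings. Unequal shapes add only the complete graph $K_4$ and the cube. Counter-propagating modes with real backscattering at most double the number of modes. We also answer the question on arbitrary unitaries with an explicit device.

Section II sets up the model. Section III proves the classification and a version for approximately uniform modes. Sections IV and V construct the two chains, and Sec. VI discusses the results. Appendix A contains the estimates used in Sec. V.

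## II. Background: modulated arrays and their transfer matrices

### A. Physical system and model

An array of $N\ge2$ resonators has Hamiltonian $\mathbf a^\dagger[h_0+V(t)]\mathbf a$. The real symmetric matrix $h_0$ contains the resonator frequencies on its diagonal and the couplings $u_{vw}\ge0$ off it. The modulation is $V(t)=\mathrm{diag}(\epsilon_n(t))$.

The coupling graph $\mathcal G$ has an edge whenever $u_{vw}>0$, and we assume it is connected. For touching resonators in a single layer, $\mathcal G$ is planar. For identical circular rings it is a penny graph, the contact graph of equal non-overlapping disks.

Let $\psi_j$ be real orthonormal eigenvectors of $h_0$, with frequencies $\omega_j$. Reference [5] singles out two properties.

**Property 1.** *The frequencies $\omega_j$ are distinct and equally spaced, with spacing $\Delta$.*

**Property 2.** *The modes can be chosen so that $\psi_j(n)=\pm1/\sqrt N$ for all $j$ and $n$.*

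As in Ref. [5], the modes in Property 2 are real. This is automatic, up to phases, when the frequencies are distinct.

For the devices of Secs. IV and V we use the rotating-wave model of Ref. [5]. A waveguide couples to resonator $n_0$ at rate $\Gamma$. Every resonator has internal loss $\kappa_{\rm int}$, and $\alpha=\Gamma/\kappa_{\rm int}$ is the cooperativity. The frequencies are distinct, and signs are chosen so that $\psi_j(n_0)>0$. Mode $j$ then couples to the waveguide at rate $\gamma_j=\Gamma\psi_j(n_0)^2$, with $\sum_j\gamma_j=\Gamma$. The resonant part of the modulation is the time average

$$K_{jk}=\overline{e^{i(\omega_j-\omega_k)t}\,\psi_j^TV(t)\psi_k}.\tag{1}$$

With $\boldsymbol\gamma=\mathrm{diag}(\gamma_j)$, the effective transfer matrix on resonance is $\Xi=\mathbf I-\boldsymbol\gamma^{1/2}[iK+(\boldsymbol\gamma+\kappa_{\rm int})/2]^{-1}\boldsymbol\gamma^{1/2}$. Equivalently,

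$$\Xi=\mathbf I-2(\mathbf I+\eta+iM)^{-1},\qquad M=2\boldsymbol\gamma^{-1/2}K\boldsymbol\gamma^{-1/2},\qquad \eta=\kappa_{\rm int}\boldsymbol\gamma^{-1}.\tag{2}$$

This model applies when the linewidths and drives are small compared with $\Delta$.

### B. Target unitaries and loss

Without loss, Eq. (2) is a Cayley transform. It equals a unitary $U$ with no eigenvalue $1$ precisely when $M$ is the Hermitian matrix

$$M=-i(\mathbf I+U)(\mathbf I-U)^{-1}.\tag{3}$$

The spectrum of any unitary leaves free an arc of length at least $2\pi/N$. We use a global phase to center this arc on $1$, so that

$$\|M\|\le\cot(\pi/2N)\le2N/\pi.\tag{4}$$

To include loss, put $X=(\mathbf I+\eta+iM)^{-1}$. Then $\|X\|\le1$ and $X+X^\dagger=2X^\dagger(\mathbf I+\eta)X$. This relation and the resolvent identity give

$$\mathbf I-\Xi^\dagger\Xi=(\mathbf I-\Xi)^\dagger\eta(\mathbf I-\Xi),\qquad \Xi-U=2(\mathbf I+iM)^{-1}\eta X.\tag{5}$$

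Define the mean loss $\mathcal L=1-\mathrm{tr}(\Xi^\dagger\Xi)/N$, and let $\|\cdot\|_1$ be the trace norm. From Eq. (5),

$$\mathcal L\le\frac4N\mathrm{tr}\,\eta,\qquad\|\Xi-U\|_1\le2\,\mathrm{tr}\,\eta.\tag{6}$$

For a fixed array and drive, as $\kappa_{\rm int}\to0$, Eq. (5) also gives

$$\mathcal L=\frac2N\sum_j\eta_{jj}(1-\mathrm{Re}\,U_{jj})+O(\alpha^{-2}).\tag{7}$$

The Cauchy–Schwarz inequality yields $\mathrm{tr}\,\eta\ge N^2/\alpha$, and hence the following bound.

**Remark 1.** *If an $N$-resonator array implements an $N$-way symmetric beam splitter, $|U_{jk}|^2=1/N$, then $\mathcal L\ge2(N-\sqrt N)/\alpha+O(\alpha^{-2})$.*

## III. Absence of Property 2 in planar arrays with more than eight resonators

This section concerns only $h_0$ and uses no rotating-wave approximation. The resonator frequencies and coupling strengths are arbitrary, and the spectrum may be degenerate. We assume only that $\mathcal G$ has no $K_5$ minor, which holds for every planar graph.

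### A. Normal modes as cuts of the array

Suppose Property 2 holds. The vectors $s=\sqrt N\psi_j$ are then the columns of a Hadamard matrix. Write $\langle\cdot\rangle$ for the average over these $N$ columns.

Each diagonal entry of $h_0$ equals the mean normal mode frequency $\omega_0$. Thus $h_0=\omega_0\mathbf I+A$, where $A=(u_{vw})$ has zero diagonal. Let $\lambda(s)$ be the eigenvalue of $A$ on $s$. Orthogonality of the rows and the spectral decomposition give

$$\langle s_vs_w\rangle=\delta_{vw},\qquad\langle\lambda\,s_vs_w\rangle=A_{vw}.\tag{8}$$

By the Perron–Frobenius theorem, the largest eigenvalue $\Lambda$ of $A$ is simple and has a positive eigenvector. We may therefore take one column to be the all-ones vector $\mathbf 1$, and every row of $A$ sums to $\Lambda$.

Put $\theta(s)=[\Lambda-\lambda(s)]/2$. The eigenvalue equation at a vertex $v$ gives the following known fact [7, 9].

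**Remark 2.** *For every column $s$ and every vertex $v$,*

$$\theta(s)=\sum_{w:\,s_w\ne s_v}u_{vw}.\tag{9}$$

*Moreover, $\theta(s)>0$ unless $s=\mathbf 1$.*

Choose a column $s^*\neq\mathbf 1$ with the smallest value $\theta_*$ of $\theta$. It divides the vertices into two sides $W_\pm=\{v:s^*_v=\pm1\}$, each of size $N/2$. The connectivity statement below is a case of Fiedler's theorem [13], and we include its short proof.

**Remark 3.** *Both sides are connected, and some vertex of $W_+$ has at most two neighbors in $W_+$.*

*Proof.* Suppose that one side splits into nonempty sets $Y_1,Y_2$ with no edge between them. The vector $f=\mathbf 1_{Y_1}/|Y_1|-\mathbf 1_{Y_2}/|Y_2|$ is orthogonal to $\mathbf 1$. It varies only along edges between the two sides, so Eq. (9) gives

$$f^T(\Lambda\mathbf I-A)f=\sum_{v<w}u_{vw}(f_v-f_w)^2=\theta_*\|f\|^2.$$

But the smallest eigenvalue of $\Lambda\mathbf I-A$ on $\mathbf 1^\perp$ is $2\theta_*$, a contradiction. Hence both sides are connected.

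Since $\theta_*>0$, every vertex of $W_+$ has a neighbor in $W_-$. If $W_+$ contained a $K_4$ minor, contracting $W_-$ to one vertex would produce a $K_5$ minor of $\mathcal G$. Every graph of minimum degree at least three has a $K_4$ minor [14]. The graph induced on $W_+$ therefore has a vertex of degree at most two. ∎

We now count the normal modes that do not change sign between this vertex and its neighbors on the same side.

**Remark 4.** *The number of resonators is $2$, $4$ or $8$.*

*Proof.* Let $v$ be the vertex from Remark 3, and let $\mathcal I$ be its set of neighbors in $W_+$. Its couplings to $W_-$ sum to $\theta_*$, so its couplings to $\mathcal I$ sum to $\Lambda-\theta_*$. If $\mathcal I$ is empty, connectivity gives $W_+=\{v\}$ and $N=2$. Otherwise define

$$\chi(s)=\prod_{w\in\mathcal I}\frac{1+s_vs_w}{2}\in\{0,1\}.$$

When $\chi(s)=1$, only neighbors in $W_-$ contribute to Eq. (9), so $\theta(s)\le\theta_*$. By minimality, either $\theta(s)=\theta_*$ or $s=\mathbf 1$. Therefore

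$$\langle\chi\theta\rangle=\theta_*\left(\langle\chi\rangle-\frac1N\right).\tag{10}$$

We can also evaluate $\langle\chi\theta\rangle=(\Lambda\langle\chi\rangle-\langle\chi\lambda\rangle)/2$ from Eq. (8).

If $|\mathcal I|=1$, then $\langle\chi\rangle=1/2$ and $\langle\chi\lambda\rangle=(\Lambda-\theta_*)/2$. Thus $\langle\chi\theta\rangle=\theta_*/4$, and Eq. (10) gives $N=4$.

If $\mathcal I=\{a,b\}$, then $\chi=(1+s_vs_a+s_vs_b+s_as_b)/4$. Hence

$$\langle\chi\rangle=\frac14,\qquad\langle\chi\lambda\rangle=\frac{\Lambda-\theta_*+A_{ab}}4,\qquad\langle\chi\theta\rangle=\frac{\theta_*-A_{ab}}8.$$

Comparing with Eq. (10), we find

$$A_{ab}=\theta_*\left(\frac8N-1\right).\tag{11}$$

Couplings are nonnegative, so $N\le8$. Also, $N\langle\chi\rangle=N/4$ is an integer and $N/2=|W_+|\ge3$. Thus $N=8$. ∎

### B. The classification

**Theorem 1.** *An array whose connected coupling graph has no $K_5$ minor, and in particular any planar array, has Property 2 if and only if the following holds. All resonators have the same frequency, and they can be labeled by $\mathbb Z_2^r$ so that $u_{vw}=u(v+w)$, where either*

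1. *$r\in\{1,2,3\}$ and $u$ is supported on a basis, so that $\mathcal G$ is $K_2$, the four-cycle $C_4$ or the cube $Q_3$; or*
2. *$r=2$ and $u$ is supported on all three nonzero elements, so that $\mathcal G=K_4$.*

*Proof.* The characters of $\mathbb Z_2^r$ diagonalize each listed array, so the condition is sufficient.

Conversely, assume Property 2. We have shown that the resonator frequencies agree and that $N=2^r$ with $r\le3$. Hadamard matrices of these orders are unique up to permutations and sign changes of rows and columns (see Table 1 of Ref. [6] for orders 4 and 8). In the Sylvester matrix, the entrywise product of any three rows is a row up to sign. These operations preserve that property.

Change column signs so that one row is all ones. The product of any two rows is then a row up to sign, and the column $\mathbf 1$ forces the sign to be positive. The rows thus form a group isomorphic to $\mathbb Z_2^r$. Labeling the vertices accordingly, Eq. (8) gives $A_{vw}=\langle\lambda s_{v+w}\rangle=:u(v+w)$. This is the cubelike structure of Ref. [8].

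Since $\mathcal G$ is connected, the support of $u$ contains a basis. This settles $r\le2$. For $r=3$, let the basis be $e_1,e_2,e_3$, and consider a further element of the support.

- If it is $e_i+e_j$, then $\mathcal G$ contains two copies of $K_4$ joined by a perfect matching. Contracting one copy gives $K_5$.
- If it is $e_1+e_2+e_3$, then $\mathcal G$ contains $K_{4,4}$. Contracting three disjoint edges gives $K_5$.

Both cases are excluded, so the support is exactly a basis. ∎

The conjecture of Ref. [5] follows, with arbitrary couplings allowed.

**Corollary 1.** *No array of $N>4$ identical rings has Property 2. The only arrays of identical rings that have it are the pair and the four-cycle with equal couplings on opposite edges.*

*Proof.* It remains to exclude $K_4$ and $Q_3$, which Ref. [5] did by counting edges. A direct argument is as follows, with the ring diameter as the unit of length.

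Four points in the plane cannot be pairwise equidistant, which excludes $K_4$. Each face of a cube of touching rings would be a rhombus, so the centers would be the subset sums of three unit vectors $\mathbf e_i$. Absence of overlap requires $|\mathbf e_i\pm\mathbf e_j|\ge1$. The three lines spanned by the $\mathbf e_i$ then meet at exactly $60^\circ$. Some combination $\mathbf e_1\pm\mathbf e_2\pm\mathbf e_3$ vanishes, and two centers coincide. ∎

The bound $N\le8$ is attained by circular rings of two sizes that share a resonance. Place rings of radius $R_1$ at $(\pm R_1,\pm R_1)$ and rings of radius $R_2=(3+2\sqrt2)R_1$ at $(\pm R_2,\pm R_2)$. Since $\sqrt2(R_2-R_1)=R_1+R_2$, their contact graph is the cube. With couplings $u,2u,4u$ along its three directions, the frequencies $\omega_0\pm u\pm2u\pm4u$ also satisfy Property 1.

Theorem 1 also limits the use of counter-propagating modes. Suppose each ring carries both directions of circulation, with real backscattering rates forming a diagonal matrix $B$. If $\Omega$ is the diagonal matrix of ring frequencies, the Hamiltonian matrix is $\Omega\otimes\mathbf I_2+(A+B)\otimes\sigma_x$.

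When the $2N$ frequencies are distinct, every mode has the form $\psi\otimes(1,\pm1)/\sqrt2$. Uniform support then implies Property 2 for $\Omega+B+A$, to which Theorem 1 applies. This route therefore gives at most 16 uniform modes, and at most 8 with identical rings.

### C. Approximately uniform modes

Under Property 1, large arrays cannot even approach Property 2, and this holds for couplings of either sign. Let $\rho$ be the largest value of $|\psi_j(w)/\psi_j(v)|$ over all modes and pairs of resonators. We set $\rho=\infty$ if a mode vanishes somewhere. Property 2 corresponds to $\rho=1$.

**Theorem 2.** *Let $h_0$ be any real symmetric matrix with Property 1. If some resonator has at most $q$ neighbors, then*

$$\rho-\frac1\rho\ge\frac{2\,(N-2^q)}{2^q\sqrt q\,(N-1)}.\tag{12}$$

*Proof.* Assume $\rho<\infty$. At that resonator $v$,

$$\omega_j=(h_0)_{vv}+\sum_wu_{vw}\frac{\psi_j(w)}{\psi_j(v)}.$$

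The ratios have at most $2^q$ sign patterns. Each pattern confines $\omega_j$ to an interval of length $\ell=(\rho-1/\rho)\sum_w|u_{vw}|$.

The sum $\sum_wu_{vw}^2$ is the variance of $\omega_j$ under the probabilities $\psi_j(v)^2$, so it is at most $(N-1)^2\Delta^2/4$. Hence $\ell\le(\rho-1/\rho)\sqrt q\,(N-1)\Delta/2$. Each interval contains at most $1+\ell/\Delta$ frequencies, so $N\le2^q(1+\ell/\Delta)$. Rearranging gives Eq. (12). ∎

Euler's formula allows $q=5$ for every planar array. For identical rings we may take $q=3$. Indeed, the neighbors of a ring at a corner of the convex hull lie within an angle smaller than $180^\circ$ and are at least $60^\circ$ apart.

## IV. Frequency beam splitters generated with a chain of identical resonators

Reference [5] inferred from the absence of Property 2 that parallel beam splitters in a large array cannot reach the same ratio at the same modulation amplitude. This inference does not hold. Equal rates $\gamma_j$ require uniformity only on the resonator that touches the waveguide, and that can always be arranged.

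Consider a chain of $N$ identical rings with the waveguide on ring 1. Let the coupling between rings $n$ and $n+1$ be

$$u_n=\Delta\,\frac n2\sqrt{\frac{N^2-n^2}{4n^2-1}},\qquad n=1,\dots,N-1.\tag{13}$$

Put $x_j=j-(N+1)/2$ for $j=1,\dots,N$. The discrete Chebyshev polynomials $p_0=1,p_1,\dots,p_{N-1}$ are orthonormal for the uniform probability distribution on these points. On this set they obey the standard recurrence [15]

$$\Delta\,x\,p_n=u_{n+1}p_{n+1}+u_np_{n-1},\qquad u_0=u_N=0.$$

The normal modes of the chain are therefore

$$\psi_j(n)=\frac{p_{n-1}(x_j)}{\sqrt N},\qquad\omega_j=\omega_0+\Delta x_j.\tag{14}$$

Property 1 holds, and $\gamma_j=\Gamma/N$ for every $j$.

**Theorem 3.** *The chain of Eq. (13) implements the following devices.*

1. *For even $N$, one signal with $N/2$ tones of equal amplitude, applied to the rings with alternating signs, gives $N/2$ independent two-mode beam splitters. They have the same splitting ratio at every amplitude.*
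2. *For every $N$, modulating ring 1 alone gives any circulant unitary in the lossless limit, up to a global phase. This includes an $N$-way symmetric beam splitter, with $\mathcal L\le2(N+\sqrt N)/\alpha+O(\alpha^{-2})$.*

*Proof.* Write $\bar\jmath=N+1-j$. Since $p_n$ has parity $(-1)^n$, we have $\psi_{\bar\jmath}(n)=(-1)^{n-1}\psi_j(n)$. Take

$$\epsilon_n(t)=(-1)^{n-1}\epsilon\sum_{j\le N/2}\cos[(N+1-2j)\Delta t+\phi_j].$$

The only nonzero entries of $K$ are $K_{j\bar\jmath}=K_{\bar\jmath j}^*=\epsilon e^{i\phi_j}/2$ for $j\le N/2$. All rates equal $\Gamma/N$, so Eq. (2) splits into $2\times2$ blocks that differ only in the phases $\phi_j$. This proves part 1.

If only ring 1 is modulated, then $\psi_j^TV\psi_k=\epsilon_1(t)/N$ for all $j,k$. For a circulant $U$, the matrix in Eq. (3) is Hermitian and circulant, with entries $M_{jk}=M_{j-k}$. The real signal

$$\epsilon_1(t)=\frac\Gamma2\sum_{|m|<N}M_me^{-im\Delta t}\tag{15}$$

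produces $K=\Gamma M/2N$, as Eq. (2) requires.

For the symmetric splitter, let $\nu\in\{0,1\}$ be the parity of $N$ and take the chirp [16]

$$U_{jk}=N^{-1/2}\exp\left[\frac{i\pi(j-k)(j-k+\nu)}N\right].$$

This is $N$-periodic in $j-k$, and hence circulant. Expanding the exponent shows that it is the discrete Fourier transform with phases on its inputs and outputs, so it is unitary. Equation (7) with $\eta_{jj}=N/\alpha$ gives the loss. ∎

By Remark 1, the leading-order loss is within a factor $(\sqrt N+1)/(\sqrt N-1)$ of the smallest possible for any $N$-resonator array.

With one modulator, $K$ has the Toeplitz form that Ref. [10] obtains from a single ring with a truncated spectrum. Here the chain supplies exactly $N$ modes per free spectral range, so no auxiliary truncating rings are needed.

## V. Arbitrary unitaries generated with a detuned chain

### A. A symmetry of bipartite arrays

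We now allow a separate signal on each ring. For chains and rectangular arrays of equal-frequency rings, this alone does not give universality.

**Remark 5.** *Let $\mathcal G$ be bipartite and let all resonators have the same frequency. Label the modes by increasing frequency and put $\bar\jmath=N+1-j$. Then $\Xi_{jk}=\Xi_{\bar k\bar\jmath}$ for every modulation.*

*Proof.* Let $Z$ be diagonal, equal to $+1$ on the part of $\mathcal G$ containing $n_0$ and to $-1$ on the other part. Then $ZAZ=-A$. Hence $\psi_{\bar\jmath}=Z\psi_j$, $\gamma_{\bar\jmath}=\gamma_j$ and $\omega_{\bar k}-\omega_{\bar\jmath}=\omega_j-\omega_k$. Since $Z$ commutes with $V(t)$, Eq. (1) gives $K_{jk}=K_{\bar k\bar\jmath}$. Matrix inversion preserves this symmetry. ∎

For example, when $N\ge3$ such an array cannot swap modes 1 and 2 while leaving the others in place. A small frequency gradient removes the obstruction.

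### B. The universal device

Put $S=(N-1)/2$ and label the rings by $n=-S,\dots,S$. In terms of the spin-$S$ matrices, choose

$$h_0=\omega_0\mathbf I+\Delta(\cos\beta\,S_z+\sin\beta\,S_x),\qquad\beta=\frac\pi2-\frac1{4N}.\tag{16}$$

This is a chain with couplings $(\Delta/2)\sin\beta\sqrt{(S-n)(S+n+1)}$, proportional to those used for perfect state transfer [17]. Its ring frequencies vary linearly, over a total range smaller than $\Delta/4$. We attach the waveguide to the ring $n_0=0$ for odd $N$, and to $n_0=1/2$ for even $N$.

With $\mathcal R=e^{-i\beta S_y}$, the normal modes are $\mathcal R|j\rangle$ for $j=-S,\dots,S$. Their frequencies are $\omega_0+j\Delta$, and their components are the Wigner functions $d^S_{nj}(\beta)$. Appendix A proves that

$$|d^l_{0m}(\beta)|\ge\frac1{5N}\qquad\text{for integers }|m|\le l\le N-1,\tag{17}$$

$$\sum_j\frac1{d^S_{1/2,j}(\beta)^2}\le8N^2\qquad\text{for even }N.\tag{18}$$

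In particular, every $\gamma_j$ is positive for both parities of $N$.

**Theorem 4.** *For every $N\ge2$ and every $N\times N$ unitary $U$, there is a drive for which the chain of Eq. (16) implements $U$ in the lossless limit, up to a global phase $e^{i\varphi}$. The drive consists of static terms and the first $N-1$ harmonics of $\Delta$, and it satisfies*

$$\Big(\,\overline{\textstyle\sum_n\epsilon_n(t)^2}\,\Big)^{1/2}\le2N^2\Gamma.\tag{19}$$

*For even $N$ and any $\alpha$,*

$$\mathcal L\le\frac{32N}\alpha,\qquad\frac1N\|\Xi-e^{i\varphi}U\|_1\le\frac{16N}\alpha.\tag{20}$$

*Proof.* We use the spherical tensor operators $T_{lm}$ with $0\le l\le N-1$ and $|m|\le l$. They form an orthonormal basis of the $N\times N$ matrices for the trace inner product, and they satisfy [18]

$$[S_z,T_{lm}]=mT_{lm},\qquad T_{lm}^\dagger=(-1)^mT_{l,-m},\qquad\mathcal R^\dagger T_{l0}\mathcal R=\sum_md^l_{0m}(\beta)\,T_{lm}.$$

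Each $T_{l0}$ is real and diagonal, so it describes a pattern of ring detunings.

Choose the global phase as in Eq. (4), and obtain $M$ from Eq. (3). Let $K=\boldsymbol\gamma^{1/2}M\boldsymbol\gamma^{1/2}/2$. Passing to the basis $\mathcal R|j\rangle$ changes only the signs of some rows and the corresponding columns. In that basis, expand $K=\sum K_{lm}T_{lm}$ with $K_{lm}=\mathrm{tr}(T_{lm}^\dagger K)$, and set

$$V(t)=\sum_{l=0}^{N-1}\sum_{m=-l}^l\frac{K_{lm}}{d^l_{0m}(\beta)}\,e^{-im\Delta t}\,T_{l0}.\tag{21}$$

The denominators are nonzero by Eq. (17). The drive is real because $K_{l,-m}=(-1)^mK_{lm}^*$ and $d^l_{0,-m}=(-1)^md^l_{0m}$. In the rotating frame it becomes

$$e^{i\Delta tS_z}\mathcal R^\dagger V(t)\mathcal R\,e^{-i\Delta tS_z}=\sum_{l,m,m'}K_{lm}\frac{d^l_{0m'}(\beta)}{d^l_{0m}(\beta)}\,e^{i(m'-m)\Delta t}\,T_{lm'}.$$

The time average keeps the terms with $m'=m$ and equals $K$. The lossless transfer matrix is therefore $e^{i\varphi}U$.

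Orthonormality and Eq. (17) give

$$\overline{\textstyle\sum_n\epsilon_n^2}=\sum_{l,m}\frac{|K_{lm}|^2}{d^l_{0m}(\beta)^2}\le25N^2\,\mathrm{tr}K^2.$$

By Eq. (4),

$$\mathrm{tr}K^2=\frac14\sum_{j,k}\gamma_j\gamma_k|M_{jk}|^2\le\left(\frac{N\Gamma}\pi\right)^2.$$

Since $5/\pi<2$, Eq. (19) follows. For even $N$, Eq. (18) gives $\mathrm{tr}\,\eta\le8N^2/\alpha$, and Eq. (6) then gives Eq. (20). ∎

The inversion in Eq. (21) is the control counterpart of Newton and Young's reconstruction of a spin state from measurements along a cone [19].

The chain itself does not depend on $U$. The drive amplitudes do not depend on $\Delta$, so the rotating-wave regime is reached by increasing the mode spacing. For even $N$, Remark 1 shows that the order $N/\alpha$ of the loss cannot be improved by any universal $N$-resonator array in this model.

## VI. Summary, discussion, and outlook

We have classified the planar arrays whose normal modes have uniform support. Their coupling graphs are $K_2$, $C_4$, $K_4$ and $Q_3$, and only the first two can be built from identical rings. The proof uses one minimal cut and the nonnegativity of one coupling, Eq. (11). It needs no information about Hadamard matrices of order larger than eight.

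This obstruction does not limit the available transformations. A chain of identical rings supplies parallel and symmetric beam splitters of any size, and a frequency gradient makes a chain universal. The main cost is loss: sharing one waveguide coupling among $N$ modes forces a loss of about $2N/\alpha$ for a symmetric splitter. Large devices therefore need a cooperativity well above $N$.

Theorems 3 and 4 are statements about the effective model of Ref. [5] on resonance. They require the band of width $N\Delta$ to fit within a free spectral range and within the modulator bandwidth. We have not analyzed finite pulse bandwidths or fabrication errors, and the constants in Theorem 4 are not optimized. Complex couplings, such as those produced by synthetic magnetic fields, lie outside Theorem 1, and their classification remains open.

## Appendix A: Wigner functions near a right angle

We prove Eqs. (17) and (18) by comparison with a harmonic oscillator. The differential equation and special values used below are standard [18]. Put $\delta=1/(4N)$.

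### 1. A comparison bound

Let $y(x)=\pm d^l_{ab}(\pi/2-x)$, where $l\le N-1$ is an integer or a half-integer. The function $z=\sqrt{\cos x}\;y$ satisfies $z''+Qz=0$, with

$$Q=\left(l+\tfrac12\right)^2+\frac{\frac14-(a^2+b^2-2ab\sin x)}{\cos^2x}.$$

On $[0,\delta]$ we have $Q\le(N-\frac12)^2+\frac12\le N^2$. Define $g(x)=y(0)\cos Nx+y'(0)\sin(Nx)/N$. Variation of constants gives

$$z(x)=g(x)+\frac1N\int_0^x\sin[N(x-t)]\,[N^2-Q(t)]\,z(t)\,dt.$$

Suppose $g>0$ on $(0,\delta]$. Then $z$ is positive just to the right of $0$. It has no first zero in $(0,\delta]$, because the right-hand side would be positive there. The integral is thus nonnegative, and

$$y(\delta)\ge z(\delta)\ge g(\delta).\tag{A1}$$

We also use $b_k=(2k-1)!!/(2k)!!$. The sequence $(4k+1)b_k^2$ starts at $1$ and increases, since the ratio of consecutive terms is $1+1/[4(k+1)^2(4k+1)]$. Hence

$$b_k\ge(4k+1)^{-1/2}.\tag{A2}$$

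### 2. Proof of Eq. (17)

It suffices to take $m\ge0$, for which $|d^l_{0m}(\beta)|=\sqrt{(l-m)!/(l+m)!}\;|P_l^m(\cos\beta)|$.

If $l+m$ is even, then $y'(0)=0$ and, by Eq. (A2),

$$y(0)^2=b_{(l+m)/2}\,b_{(l-m)/2}\ge\frac1{2l+1}\ge\frac1{2N}.$$

Equation (A1) gives $|d^l_{0m}(\beta)|\ge\cos(1/4)/\sqrt{2N}$.

If $l+m$ is odd, then $y(0)=0$ and

$$y'(0)^2=\frac{(l+m)!!}{(l+m-1)!!}\,\frac{(l-m)!!}{(l-m-1)!!}\ge1.$$

Equation (A1) gives $|d^l_{0m}(\beta)|\ge\sin(1/4)/N$. Both bounds exceed $1/(5N)$.

### 3. Proof of Eq. (18)

Write $N=2L+2$. At a right angle,

$$d^S_{nj}(\pi/2)^2=2^{-2S}\frac{\binom{2S}{S+n}}{\binom{2S}{S+j}}\Big([\zeta^{S+j}]\,(1+\zeta)^{S+n}(1-\zeta)^{S-n}\Big)^2,$$

where the square bracket extracts a coefficient. For $n=1/2$ the polynomial is $(1+\zeta)(1-\zeta^2)^L$. Substituting its coefficients shows that $d^S_{1/2,j}(\pi/2)^2$ runs twice through the values

$$w_i=\frac{(2i+1)\,b_i\,b_{L-i}}N\ge\frac{\sqrt{2i+1}}{2N^{3/2}},\qquad i=0,\dots,L.$$

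The inequality follows from Eq. (A2). By convexity,

$$\sum_{i=0}^L(2i+1)^{-1/2}\le\int_0^{L+1}(2x)^{-1/2}dx=\sqrt N.$$

The sum in Eq. (18) is therefore at most $4N^2$ at the angle $\pi/2$.

It remains to include the tilt. Let $\psi=e^{-i\beta S_y}|j\rangle$. At $\beta=\pi/2$ we have $S_x\psi=j\psi$, so

$$\partial_\beta\psi=-\tfrac12(S_+-S_-)\psi=j\psi-S_+\psi.$$

Here $(S_+\psi)(1/2)=(S+\frac12)\psi(-1/2)$, and the mirror symmetry of $S_x$ gives $|\psi(-1/2)|=|\psi(1/2)|$.

For $y=\pm d^S_{1/2,j}$ with $y(0)>0$, it follows that $|y'(0)|\le Ny(0)$. Thus $g(x)\ge y(0)(\cos Nx-\sin Nx)>0$ on $[0,\delta]$, and Eq. (A1) yields

$$y(\delta)^2\ge[1-\sin(1/2)]\,y(0)^2\ge\tfrac12y(0)^2.$$

The tilt at most doubles the sum, which proves Eq. (18).
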